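# Isolating Multi-Spin Superexchange Interactions at Near-Minimal Order with AC-Driven Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superexchange in a Mott insulator generates spin interactions of every range, but the long-range and multi-spin terms are masked by the nearest-neighbor ones. Here we show that a single weak, uniform modulation of the tunnel coupling can isolate any of them, and we determine how strong the isolated term can be. For two-component bosons in a tilted lattice with a magnetic-field gradient, an interaction between $k$ spins can be produced alone at order $2L+O(k)$ in $J/U$, where $L$ is the length of the shortest network that connects and exchanges these spins. No waveform produces it below order $L$, or below order $2L$ on a chain or for $k\le3$. Every translation-invariant, finite-range, magnetization-conserving spin model is thus accessible. Unwanted couplings and leakage can be cancelled to any prescribed order, with local errors independent of the system size.

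---

Virtual tunneling turns a Mott insulator of ultracold atoms into a quantum magnet [1]. Chen *et al.* demonstrated that this superexchange can be driven by modulating the lattice in a magnetic-field gradient. From second-order perturbation theory they proposed a realization of arbitrary nearest-neighbor XXZ models [2]. Superexchange has since been reversed by periodic driving [3], and tuned with tilts and Feshbach resonances [4]. Modulations that resolve the site occupations have been used to design correlated tunneling [5].

General control results have also appeared. Finite optical superlattices with several global controls are universal [6], and a mobile control atom makes such lattices programmable [7]. Higher-order average Hamiltonians can be designed numerically [8]. Independently driven interactions can simulate the Lie algebra they generate, with frequencies polynomial in the system size for lattice targets [9]. Restricted controls, however, meet obstructions. Uniform nearest-neighbor spin couplings do not generate all second-neighbor ones on even rings [10]. Two-spin couplings that conserve $S^z$ do not generate a three-spin Ising term without ancillas [11].

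In this article we keep the single modulation of Ref. [2], add a uniform tilt, and determine which spin interactions are available and at which order. The obstructions disappear because virtual multiply occupied sites serve as ancillas. We first recover the XXZ model, then treat clusters of spins and spins at arbitrary distances, and finally bound the error of the full many-body dynamics. To our knowledge, nearly matching upper and lower bounds on the order have not been given before. The work is entirely analytical.

We consider $N$ bosons on the $N$ sites of a box in $\mathbb Z^d$, with

$$
\mathcal H(t)=\frac U2\sum_x n_x(n_x-1)+\sum_{x,\sigma}(F_\sigma\!\cdot x)\,n_{x\sigma}-J(t)\sum_{x,e,\sigma}a^\dagger_{x+e,\sigma}a_{x\sigma}. \tag{1}
$$

Here $e$ runs over the $2d$ unit vectors, and $F_{\uparrow,\downarrow}=\Delta\pm G$ combines a tilt $\Delta$ and a gradient $G$. We take $U$ and the components of $F_\sigma$ to be integer multiples of an energy $\hbar\Omega$, and require the $4d$ numbers $e\cdot F_\sigma$ to be distinct modulo $U$. On a chain, $U=5\hbar\Omega$, $\Delta=3U/10$ and $G=U/10$ will do. We set $\hbar=\Omega=1$ and write $J(t)=\epsilon[1+f(t)]$, so that $\epsilon\propto J/U$.

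Following Ref. [12], we sort the hops by the interaction energy $mU$ that they cost:

$$
K_\alpha=\sum_x a^\dagger_{x+e,\sigma}a_{x\sigma}\,\delta_{m,\,n_{x+e}-n_x+1},\qquad \alpha=(e,\sigma,m). \tag{2}
$$

The adjoint of $K_\alpha$ has the label $\bar\alpha=(-e,\sigma,-m)$. In the interaction picture the Hamiltonian is $V(t)=-J(t)\sum_\alpha e^{i\omega_\alpha t}K_\alpha$. The frequencies $\omega_\alpha=e\cdot F_\sigma+mU$ are distinct nonzero integers, so this picture coincides with the laboratory frame at multiples of $2\pi$.

A *Lie polynomial of degree $w$* is a linear combination of nested commutators of $w$ operators $K_\alpha$. For any waveform, the term of order $\epsilon^w$ in the Magnus expansion [13] is of this form. Let $P$ project on the Mott subspace, with one atom per site. We say that a spin operator $H$ is *produced at order $w$* if $XP=HP$ for one such polynomial $X$, the same for all boxes. Additive constants are ignored, and terms of $H$ within a fixed distance of the boundary may be omitted. We show below that every Hamiltonian produced in this sense is realized by an actual waveform.

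**Exchange between neighboring sites**

Only hops with $m=1$ act on the Mott subspace. For $m\ne1$ we have $K_\alpha P=0$, and hence $[K_\alpha,X]P=K_\alpha XP$. By iteration,

$$
[K_{\alpha_w},[\dots,[K_{\alpha_2},K_{\alpha_1}]]]\,P=K_{\alpha_w}\cdots K_{\alpha_1}P\qquad(m_2,\dots,m_w\neq1). \tag{3}
$$

Any sequence of hops in which only the first has $m=1$ can therefore be selected. All sequences used below have this property. They also have $\sum_i m_i=0$, so $X$ commutes with $P$ and $X^\dagger$ produces $H^\dagger$. We may thus take $X$ Hermitian when $H$ is.

An atom that enters a singly occupied site with spin $\sigma$, followed by one leaving with spin $\sigma'$, acts on that site as

$$
a_{\sigma'}a_\sigma^\dagger=\delta_{\sigma\sigma'}+|\sigma\rangle\langle\sigma'|. \tag{4}
$$

Consider the sequence $K_{(-e,\sigma',-1)}K_{(e,\sigma,1)}$. For $\sigma'\ne\sigma$ it gives $\sum_xS_x^\mp S^\pm_{x+e}$. The two sequences with $\sigma'=\sigma$ add up to $\sum_x(\tfrac32+2S^z_xS^z_{x+e})$. Every XXZ model, including a Dzyaloshinskii–Moriya term along $z$, is thus produced at order 2. This is the process of Ref. [2].

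**Gathering a cluster of atoms**

Longer sequences can collect several atoms on one site and put them back in a different arrangement. Take a window of $n\ge3$ consecutive sites $y=-a,\dots,b$ along a lattice axis, with $a,b\ge1$. Prescribe spins $s_y$ for $y\ne0$. In the Methods we construct a sequence $W_s$ of $\sum_y|y|$ hops that moves these atoms to site 0. It vanishes unless they have the prescribed spins.

Once they are gathered, the two hops $Q_\sigma=K_{(-e,\sigma,n-1)}K_{(e,\sigma,1-n)}$ send an atom to the empty neighboring site and take it back. They act as $n_{0\sigma}$. For a combination $Q$ of $Q_\uparrow$ and $Q_\downarrow$ we obtain

$$
W_{s'}^\dagger QW_sP=\sum_{\text{translates}}|s'\rangle\langle s|_{y\ne0}\otimes\Big[\prod_{y\neq0}a_{0s'_y}\;Q\prod_{y\ne0}a^\dagger_{0s_y}\Big]P. \tag{5}
$$

The two possible initial spins at site 0 give linearly independent vectors $(n_{0\uparrow},n_{0\downarrow})$ for the cluster. We can therefore choose $Q$ to retain either one. The final spin at site 0 is fixed by conservation of $S^z$.

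Equation (5) thus yields every magnetization-conserving matrix unit on the window, with a nonzero coefficient. With site 0 at the center, **every $S^z$-conserving interaction among $n$ consecutive sites is produced at order**

$$
w=2\lfloor n^2/4\rfloor+2. \tag{6}
$$

This is optimal to within two hops. Exchanging an $\uparrow$ domain and a $\downarrow$ domain that fill the two halves of the window requires $2\lfloor n^2/4\rfloor$ hops (see Methods). Any higher even order is also available, by inserting $Q_\uparrow+Q_\downarrow$, which acts as the number $n$.

For $n=3$ and without $Q$, Eq. (5) contains the fourth-order terms

$$
2S^\mp_{-1}S^\pm_{1},\qquad 2n_{-1,\sigma}n_{1,\bar\sigma},\qquad 4n_{-1,\uparrow}n_{1,\uparrow}(1+S_0^z),\qquad 4n_{-1,\downarrow}n_{1,\downarrow}(1-S_0^z).
$$

The first two give an arbitrary second-neighbor XXZ coupling. The difference of the last two gives $S^z_{-1}S_0^zS_1^z$, up to a longitudinal field. In both cases fourth order is the lowest possible.

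**Exchange over long distances**

Gathering is wasteful when a few distant spins are to be coupled. Call a *string* $h$ a product of operators $S^+$, $S^-$ and $S^z$ on $k$ distinct sites, with equally many $S^+$ and $S^-$. Every translation-invariant, finite-range, $S^z$-conserving Hamiltonian is a finite combination of sums $\sum_xh_x$ of translated strings.

A *network* for $h$ is a family of lattice paths whose union is connected and contains the sites of $h$. It must include *exchange paths* that join the $S^-$ sites to the $S^+$ sites in pairs. The other paths are called *links*. Let $L$ be the smallest total length of a network, and let $w(h)$ be the lowest order at which $\sum_xh_x$ is produced. Our main result is that, in every dimension,

$$
L\le w(h)\le 2L+ck, \tag{7}
$$

where $c$ is an absolute constant. **If $k\le3$, or if the sites lie along a lattice axis, then**

$$
2L\le w(h)\le 2L+ck. \tag{8}
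$$

Below the lower bounds, $h$ does not occur in the Magnus expansion of any waveform, even accompanied by other terms. At the upper bound it occurs alone.

For example, a transverse or Ising coupling between two spins at lattice distance $\ell$ can be isolated at order $2\ell+O(1)$. Removing all the stronger short-range couplings costs a bounded number of additional hops, however large $\ell$ is. On a chain, $L=\sum_b\max(1,|q_b|)$, where $b$ runs over the bonds spanned by $h$ and $q_b$ is the magnetization transferred across $b$. The same count appears in Karp's elevator problem [14].

The upper bound is proved in Appendix A.I. A virtual doubly occupied site, the *courier*, travels along the network and back, at the cost of one hop per bond in each direction. It plays the role of the pointer atom in globally controlled processors [7,15], but exists only virtually and starts from all sites in superposition.

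The construction again works at every higher even order. A Hamiltonian containing several strings is therefore produced at the largest of their upper bounds. Conversely, every finite order of the Magnus expansion is translation invariant in the bulk, has finite range and conserves $S^z$. This characterizes the accessible spin models completely.

The tilt and Bose statistics are both needed. For $\Delta=0$, inversion combined with a spin flip is a symmetry of Eq. (1) on a centered box. For fermions, $a_{x\sigma}\to(-1)^{x_1+\dots+x_d}a^\dagger_{-x,\sigma}$ is a symmetry at any tilt. Both send $S_x^z$ to $-S^z_{-x}$ and forbid the uniform three-spin Ising term.

**AC-driven spin dynamics to arbitrary order**

Let a Hamiltonian $H$ be produced at order $w\ge2$. Fix an integer $r\ge1$ and a modulation depth $0<\eta<1$. Then there is a continuously differentiable waveform $f$, with $|f|\le\eta$ and a period $T\in2\pi\mathbb N$, that has the following properties. It depends neither on the box nor on $\epsilon\in(0,1]$.

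Let $\mathcal U$ be the evolution under Eq. (1) over one period. After $M$ periods, with $\tau=M\epsilon^w$,

$$
\big\|(\mathcal U^M-e^{-i\tau H})P\big\|\le CN\tau\,\epsilon^r . \tag{9}
$$

For any initial state in the Mott subspace and any spin observable $O$ of unit norm on a fixed finite set of sites,

$$
\big|\langle \mathcal U^{\dagger M}O\,\mathcal U^M\rangle-\langle e^{i\tau H}Oe^{-i\tau H}\rangle\big|\le C(1+\tau)^{(d+1)^2}\epsilon^r. \tag{10}
$$

Here $O$ is set to zero when one of its sites is not singly occupied. Constants denoted $C$ never depend on $N$, $M$, $\epsilon$ or the initial state. No cutoff on the occupations is assumed. The proofs are in Appendices A.II–A.IV.

The realized Hamiltonian is $\epsilon^wH/T$, so the orders in Eqs. (6)–(8) are the exponents of the physical coupling strengths. For the XXZ model the coupling keeps its usual size, proportional to $J^2/U$. Its higher-order corrections and the creation of doubly occupied sites are pushed to any desired order. For every $\gamma>0$, Eq. (10) gives a local accuracy $\delta$ at $\tau\ge1$ within a laboratory time $O(\tau(\tau/\delta)^\gamma)$, independent of $N$. Global spin rotations remove the restriction to $S^z$-conserving models (Appendix A.V).

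In summary, the modulation that yields the XXZ model at second order yields every uniform, finite-range, magnetization-conserving spin model. Each interaction is available at close to the lowest order allowed by the motion of the atoms.

Several limitations remain. The waveform solves a finite algebraic problem independent of $N$, but we prove only that a solution exists. We do not estimate $T$ or $C$, which may be large. Our value $c=1100$ is not optimized, so Eq. (6) is the relevant bound at short range. A factor of two remains open in Eq. (7) for four or more non-collinear spins. Higher bands, initial holes and inhomogeneous tilts lie outside Eq. (1) and our assumptions.

**Methods**

**The gathering sequence.** Every hop that carries the atom from site $y$ is given the spin label $s_y$. We first move the atom from $+1$ to $0$, with $m=1$. This creates a superposition over the position of the window, and we follow each position separately. We next move the atom from $-1$ to $0$, with $m=2$. This hop must end on the only doubly occupied site, so it is unambiguous.

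The remaining sites are treated in order of increasing $|y|$. For each we apply $|y|-1$ hops with $m=0$ directed toward site 0. We then apply one hop in the same direction, with $m$ equal to the current size $\nu\ge3$ of the cluster.

A hop with $m=0$ interchanges two neighboring occupations that differ by one. It can therefore only move a lone atom to an empty site. The hop with $m=\nu$ can only bring an adjacent lone atom into the cluster. All sites between 0 and $y$ were emptied earlier, so this atom must have started at $y$ and made all the $|y|-1$ hops.

Exactly one history thus survives, and it does so only if the spin at $y$ is $s_y$. Different window positions give different occupation patterns, which proves Eq. (5). All hops in $W_{s'}^\dagger$ have $m\le0$, so Eq. (3) applies.

**Lower bounds.** Expand a Lie polynomial of degree $w$ into nested commutators of single-bond hops. Such a commutator vanishes unless its bonds form a connected set, and it acts trivially outside this set. If it contains $h$, the set therefore includes all sites of $h$.

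The $\uparrow$ hops form a flow with unit sources at the $S^-$ sites and unit sinks at the $S^+$ sites. This flow contains a system of exchange paths. Using the remaining hops as links gives a network of length $w$, so $w\ge L$.

Now take a coordinate hyperplane, placed between lattice sites, that separates sites of $h$. It is crossed at least once, and equally often in both directions. If a net number $q$ of $\uparrow$ atoms crosses it, then $q$ atoms of spin $\downarrow$ cross the other way. Each hop crosses one such hyperplane at most, so

$$
w\ge2\sum_{\text{hyperplanes}}\max(1,|q|).
$$

In the cases of Eq. (8), a network of length $\sum\max(1,|q|)$ exists. For collinear sites, pair the $S^-$ and $S^+$ sites in their order along the line and fill the gaps with links. For $k\le3$, join the sites through their coordinatewise median. Hence $w\ge2L$. For the exchange of two domains, $L=\sum_{b=1}^{n-1}\min(b,n-b)=\lfloor n^2/4\rfloor$.

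## Appendix

### A.I. Steering the courier

**The route.** Translate $h$ so that one of its sites with the smallest first coordinate is $e_1$. Take a shortest network. Projecting it onto the half-space $x_1\ge1$ does not increase its length.

Regard the exchange paths and the $S^z$ sites as objects, and start from the object that contains the site $e_1$ of $h$. Repeatedly attach the nearest remaining object to what has been built, along a shortest route within the network. Each route uses only link bonds that were not used before.

This gives an abstract tree rooted at $e_1$. Its vertices are the sites of $h$ and the ends of the routes, fewer than $3k$ in total. We call their lattice positions *marked*. Replace each edge by a shortest lattice path. The total length is then at most $L$, and each edge is *monotone*: it never uses both $e$ and $-e$.

**The launch.** Gather the window $-5,\dots,1$ along $e_1$ onto site 0, and select its spin configuration with $Q$. With a hop $m=-6$, return an atom of the original spin to site 1. With a hop $m=-4$, add a second atom there.

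We now have a cluster of five atoms at 0, five holes at $-5,\dots,-1$, and the courier at the root. At the end we undo the launch with hops $m=4$ and $m=6$, followed by $W^\dagger$ with the desired final spins. Launch and return take 38 hops.

**Excluding stray histories.** The courier is moved by hops with $m=0$. Each such hop could instead move a hole by $-e$. Within a monotone stretch these displacements cannot cancel. If any occurs, the five holes no longer occupy $-5,\dots,-1$.

After every stretch we therefore apply a *check*, in which the cluster walks from 0 to $-5$ and back. One step, from $x$ to $x+e$, consists of five hops along $e$ with $m=-4,-2,0,2,4$. Their spin labels list the known content of the cluster.

The first hop requires $x+e$ to be empty. The first two hops can act only on the cluster, and they give the occupations $(3,2)$. The last hop needs a site with four atoms, which the hop $m=2$ can create only from a pattern $(2,3)$ along $e$. After the hop $m=0$, this pattern exists in two cases only: the intended interchange $(3,2)\to(2,3)$ took place, or the courier sits at $x-e$.

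Even in a stray history the courier stays in $x_1\ge1$. The second case thus arises only in the first step, with the courier at site 1. It leaves five atoms at 0 and two at $-1$, and the next hop $m=-4$ annihilates this state.

A check therefore takes 50 hops, removes all stray histories, and multiplies the intended one by a known positive number.

**Reading the marked spins.** Fix an initial spin configuration on the marked sites, with $\downarrow$ on the $S^+$ sites and $\uparrow$ on the $S^-$ sites. The spin at the root is selected by the launch.

When the courier first reaches any other marked site $y$, coming from $z$, send it to $z$ and back twice, once with each spin label. Place a check before these four hops and after each of them. By Eq. (4), the two excursions act on $z$ as $(1+n_\uparrow)(1+n_\downarrow)=2$. On the pair at $y$ they act as $n_{y\uparrow}n_{y\downarrow}$.

Since the incoming spin is known, $n_{y\uparrow}n_{y\downarrow}$ and $1-n_{y\uparrow}n_{y\downarrow}$ project on the two possible spins of the resident atom. We use the one prescribed. Sequences that omit the excursions are brought to the same length with $Q_\uparrow+Q_\downarrow$ during the launch.

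**The tour.** The courier traverses every edge once outward and once back. It visits side branches when it first reaches their vertex. Its spin label is chosen as follows.

- If it enters an exchange path with $\uparrow$, it goes to the $S^+$ end and flips the resident spin by leaving with $\downarrow$. It then goes to the $S^-$ end, flips that spin by leaving with $\uparrow$, and returns to the point of entry. If it enters with $\downarrow$, it visits the two ends in the opposite order. In both cases it leaves with the label it brought.
- On a link, it may change its label at each unmarked site on the way out. On the way back it uses the same label on each bond. We sum over all these choices, with a factor 3 for each change on the way out.
- At marked sites the label is unchanged, except for the flips just described. By Eq. (4) each passage gives a known positive number, which we divide out.

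We now use induction from the leaves. The claim is that the excursion beyond any bond, suitably normalized, performs the prescribed projections and flips on the marked sites. It acts as the identity on the unmarked sites, and it is the same operator for each allowed entering label.

Assume this for the excursion beyond an unmarked site. The outward and return passages through that site can then be multiplied directly. On an exchange path their labels are opposite, and they give $(1+n_\uparrow)(1+n_\downarrow)=2$. On a link entered with label $\sigma$, keeping the label gives $(1+n_\sigma)^2$ and changing it gives $n_{\bar\sigma}$. The weighted sum is

$$
(1+n_\sigma)^2+3n_{\bar\sigma}=1+3n_\sigma+3n_{\bar\sigma}=4.
$$

Both results are constants, which completes the induction.

We have produced a matrix unit on the marked sites and the launch window, times the identity elsewhere. Summing over their configurations with suitable coefficients gives $\sum_xh_x$. All sequences visit the same sites, so a term is omitted only when these sites do not fit in the box.

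There are at most $6k$ edge traversals, each followed by a check, and at most $3k$ readings of 254 hops. The order is at most $2L+300k+762k+38\le2L+1100k$. This proves the upper bounds in Eqs. (7) and (8).

### A.II. Existence of the waveform

Fix $\kappa\ge w$ such that $X$ involves only $|m|\le\kappa$. Treat the $K_\alpha$ with $|m|\le\kappa$ as free symbols, and discard all terms of degree above $\kappa$. The anti-Hermitian Lie polynomials then form a finite-dimensional nilpotent algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_\kappa$, with group $\mathcal G=\exp\mathfrak g$.

On one interval of length $2\pi$, take

$$
f(t)=\sin^2(t/2)\sum_\alpha u_\alpha e^{-i\omega_\alpha t},\qquad u_{\bar\alpha}=u_\alpha^*,
$$

with $u$ in an open ball small enough that $|f|\le\eta$. At $\epsilon=1$ the Magnus series defines a smooth map $\phi(u)\in\mathcal G$.

The degree-one part of $\log\phi(u)$ is $i\sum_\alpha K_\alpha\int_0^{2\pi}fe^{i\omega_\alpha t}dt$. The static tunneling drops out because $\omega_\alpha\ne0$. This part is a linear bijection from the $u$ onto $\mathfrak g_1$, since the Gram matrix of the distinct exponentials with weight $\sin^2(t/2)$ is positive definite.

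We claim that the set $\mathcal S$ of finite products of elements $\phi(u)$ is all of $\mathcal G$. This is a form of the controllability theorem for nilpotent groups [16], and we include a proof.

*The set $\mathcal S$ has interior points.* Let $\mathfrak d(u)$ be the image of $d\phi\,\phi^{-1}$ at $u$. It projects onto $\mathfrak g_1$. Let $E$ be the span of all $\mathrm{Ad}(g)\mathfrak d(u)$ with $g\in\mathcal S\cup\{1\}$.

The map $\mathrm{Ad}(\phi(u))-1$ preserves $E$. It sends an element with leading part $Y\in\mathfrak g_j$ to one with leading part $[Z,Y]$, where $Z$ is the degree-one part of $\log\phi(u)$. The leading parts of elements of $E$ therefore span every $\mathfrak g_j$, and $E=\mathfrak g$.

Choose a product $g_0=\phi(u_1)\cdots\phi(u_p)$ at which the differential with respect to $(u_1,\dots,u_p)$ has the largest rank possible for any $p$. Appending factors cannot raise the rank, so the right-translated image already contains $\mathrm{Ad}(g_0)E=\mathfrak g$. Hence $g_0$ is an interior point.

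*The set $\mathcal S$ is the whole group.* We use induction on the truncation degree, with the symbols fixed. In degree one, sums of elements of a neighborhood of zero fill the space.

Suppose that $\mathcal S$ maps onto $\mathcal G/\exp\mathfrak g_\kappa$, and let $\mathcal C=\{Y\in\mathfrak g_\kappa:e^Y\in\mathcal S\}$. This set is closed under addition. It contains a ball, because an interior point of $\mathcal S$ can be multiplied into $\exp\mathfrak g_\kappa$ by an element of $\mathcal S$.

For $Y\in\mathfrak g_{\kappa-1}$ and $Z\in\mathfrak g_1$, choose elements of $\mathcal S$ equal to $e^Y,e^Z,e^{-Y},e^{-Z}$ up to factors in the central subgroup $\exp\mathfrak g_\kappa$. The product of their $p$-th powers shows that

$$
p^2[Y,Z]+pY_0\in\mathcal C
$$

for all $p\ge1$, with $Y_0$ independent of $p$. The brackets $\pm[Y,Z]$ span $\mathfrak g_\kappa$, so $\mathcal C$ lies in no half-space bounded by a hyperplane through zero.

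Finitely many elements of $\mathcal C$ therefore span $\mathfrak g_\kappa$ with nonnegative coefficients. Their nonnegative integer combinations come within a fixed distance of every point. Repeated addition of the ball shows that $\mathcal C$ also contains arbitrarily large balls. Thus $\mathcal C=\mathfrak g_\kappa$ and $\mathcal S=\mathcal G$.

In particular, $e^{-iX}$ is a finite product of elements $\phi(u)$. Concatenating the corresponding intervals defines $f$ and $T$. Since a term of degree $j$ scales as $\epsilon^j$,

$$
\mathcal U=\exp(-i\epsilon^wX)\quad\text{through degree }\kappa. \tag{A.1}
$$

### A.III. Error of the many-body state

We first bound the occupations, using a weighted particle number as in Ref. [17]. For $s\ge1$ set $g_y=e^{-|y-x|/s}$ and $\Phi=(1+\sum_yg_yn_y)^p$.

Let a hop $y\to z$ take the Fock configuration $\mathbf n$ to $\mathbf n'$. Its matrix element has modulus $|J|\sqrt{n_{y\sigma}n'_{z\sigma}}$. Applying $2ab\le a^2+b^2$, and pairing each hop with its reverse, gives

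$$
\Big|\frac{d\langle\Phi\rangle}{dt}\Big|\le|J|\sum_{y\to z}\big\langle n_y\,|\Phi(\mathbf n')-\Phi(\mathbf n)|\big\rangle\le\frac{C_p\epsilon}{s}\langle\Phi\rangle .
$$

The last step uses $|g_z-g_y|\le2g_y/s$. In a Mott state $\Phi\le C_ps^{dp}$. Gronwall's inequality then yields

$$
\langle n_x^p\rangle_t\le C_ps^{dp}\qquad(0\le t\le s/\epsilon). \tag{A.2}
$$

Write $V=\epsilon v$, let $\mathcal U(t)$ be its propagator, and define

$$
Y(\epsilon)=i\,\mathcal U^\dagger\partial_\epsilon\mathcal U=\int_0^T\mathcal U^\dagger(t)\,v(t)\,\mathcal U(t)\,dt .
$$

Iterate the Heisenberg equation $\kappa$ times. This gives a polynomial of degree $\kappa-1$ in $\epsilon$ and a remainder.

A product of at most $\kappa$ hops acting on $P$ involves only $|m|\le\kappa$. By Eq. (A.1), the polynomial therefore acts on $P$ as $w\epsilon^{w-1}X$, that is, as $w\epsilon^{w-1}H$.

The remainder is $\epsilon^\kappa$ times an integral of operators

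$$
\mathcal U^\dagger(t_\kappa)\,[v(t_\kappa),[\dots,[v(t_1),v(t)]]]\;\mathcal U(t_\kappa).
$$

As in commutator bounds for product formulas [18], the nested commutator is a sum of at most $CN$ terms on connected sets $A$ of bounded size. Each term commutes with the atom number $n_A$ in its set and is bounded by $Cn_A^{\kappa+1}$. Equation (A.2) with $s=T$ then gives

$$
\|(Y-w\epsilon^{w-1}H)P\|\le CN\epsilon^\kappa .
$$

Since $H$ preserves the Mott subspace,

$$
\partial_\epsilon\big(\mathcal U e^{i\epsilon^wH}\big)P=-i\,\mathcal U\,(Y-w\epsilon^{w-1}H)\,P\,e^{i\epsilon^wH}.
$$

Integrating over $\epsilon$ and adding the errors of $M$ periods, we find

$$
\|(\mathcal U^M-e^{-i\tau H})P\|\le CN\tau\,\epsilon^{\kappa+1-w}. \tag{A.3}
$$

We choose $\kappa\ge r+(w-1)(d+1)^2$, which proves Eq. (9).

### A.IV. Local observables in large systems

We follow the truncation method for bosonic light cones [17]. We also use the Lieb–Robinson bound [19] in the following form. For time-dependent finite-range terms of norm at most $g$, operators of bounded support at distance $R$ obey

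$$
\|[O(t),O']\|\le C\|O\|\|O'\|\,e^{Cgt-R/C}.
$$

Set $s=T(1+\tau)\epsilon^{1-w}$, so that $MT\le s/\epsilon$ and $s\ge\max(1/\epsilon,\tau)$. Put $\nu=s^{d+1}$ and $R=C_1s^{d+2}$. Let $B'$ be the intersection of the box with a cube extending a distance $R$ around the support of $O$.

On each bond $xy$ that touches $B'$, multiply the term of $V$ by the projector on $n_x+n_y\le\nu$. This projector commutes with the bond term. By Duhamel's formula and Eq. (A.2), the evolved state changes by at most

$$
C_p\,sR^d\,\nu^{1-p}s^{dp}=C_pR^ds^{d+2-p}.
$$

For large enough $p$ this is $O(\epsilon^r)$. The same estimate holds for the isolated system $B'$.

The truncated bond terms have norm at most $C\epsilon\nu$. Terms entirely outside $B'$ commute with $O$ evolved within $B'$. Removing the bonds that cross the boundary of $B'$ thus changes $\langle O\rangle$ by at most

$$
CR^ds^{d+2}\,e^{Cs^{d+2}-R/C}.
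$$

This is $O(\epsilon^r)$ when $C_1$ is large enough. The Lieb–Robinson bound likewise lets us restrict the spin evolution under $H$ to $B'$, because $\tau\le s$.

The initial state restricted to $B'$ is a mixture of Mott states. We can therefore apply Eq. (A.3) with $N$ replaced by $CR^d$. The resulting error is

$$
Cs^{d(d+2)}\tau\,\epsilon^{\kappa+1-w}\le C(1+\tau)^{(d+1)^2}\epsilon^{\kappa-(w-1)(d+1)^2}.
$$

With our choice of $\kappa$, this proves Eq. (10).

### A.V. Models without a conserved magnetization

The Hermitian operators on a finite set of spins form a real representation of $SO(3)$. Each irreducible component contains a vector invariant under rotations about $z$, and the rotations of this vector span the component. Any translation-invariant finite-range Hamiltonian is therefore a finite sum $\sum_jR_j^\dagger H_jR_j$. Here the $R_j$ are global rotations and the $H_j$ conserve $S^z$. We produce all $H_j$ at a common order.

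Enclosing an interval of length $2\pi$ between instantaneous pulses $R_j$ and $R_j^\dagger$ replaces $K_\alpha$ by $R_j^\dagger K_\alpha R_j$. Treat these operators as new symbols, and let $\phi$ consist of one interval for each $j$. The argument of Appendix A.II then applies unchanged. The estimates of Appendices A.III and A.IV also hold, because the pulses act on single sites and commute with every $n_x$. Equations (9) and (10) thus extend to all translation-invariant, finite-range spin-1/2 Hamiltonians.
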